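\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ri}{\mathcal{I}}

\begin{document}

\title{Doubling measures, increments, and quasisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kovalev, Maldonado, and Wu showed that the kernel $x/\abs{x}$, integrated against a doubling measure
with sufficient decay, produces a $\delta$-monotone quasisymmetric mapping whose derivative is
comparable to a Riesz potential. We give a short elementary proof, in which all three conclusions are
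read off from one estimate for the increments of the mapping. No result on monotone or quasiconformal
mappings is needed. The proof improves the constants and gives an explicit modulus of quasisymmetry.
\end{abstract}

\maketitle

\section{Introduction}

On the real line, the primitive of a doubling measure is a quasisymmetric function. Kovalev, Maldonado,
and Wu~\cite{KMW07} found a counterpart of this fact in $\R^n$, $n\ge2$, in which the role of the
primitive is played by
\begin{equation}\label{deff}
f_\mu(x)=\frac12\int_{\R^n}\left(\frac{x-z}{\abs{x-z}}+\frac{z}{\abs{z}}\right)d\mu(z).
\end{equation}
Here $\mu$ is a nonzero positive Radon measure such that
\begin{equation}\label{decay}
\int_{\abs{z}>1}\frac{d\mu(z)}{\abs{z}}<\infty .
\end{equation}
We say that $\mu$ is doubling with constant $C$ if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x\in\R^n$
and $r>0$. The size of $Df_\mu$ is governed by the Riesz potential
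\[
\Ri_{n-1}\mu(x)=\int_{\R^n}\frac{d\mu(z)}{\abs{x-z}}.
\]
Our purpose is to give a simple proof of \cite[Theorem~1.1]{KMW07}, in the following sharper form.

\begin{theorem}\label{main}
Let $n\ge2$, and let $\mu$ be a measure on $\R^n$ that is doubling with constant $C$ and
satisfies~\eqref{decay}. Then $f_\mu$ is $\delta$-monotone and $\eta$-quasisymmetric, with
\[
\delta=\frac1{16C^2},\qquad \eta(t)=16C^2\max\{t,(5t)^\alpha\},\qquad \alpha=-\log_5(1-C^{-2})>0.
\]
It is differentiable precisely at the points $x$ where $\Ri_{n-1}\mu(x)<\infty$. Lebesgue almost every
point is of this kind, and at each such point
\begin{equation}\label{deriv}
\frac1{8C^2}\,\Ri_{n-1}\mu(x)\le\norm{Df_\mu(x)}\le\frac12\,\Ri_{n-1}\mu(x).
\end{equation}
\end{theorem}

In~\cite{KMW07} the two constants in~\eqref{deriv} are $1/(12C^3)$ and $\pi$. The interest of such an
estimate comes from the problem of David and Semmes~\cite{DS90} of recognizing quasiconformal Jacobians
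up to a bounded factor. We recall the two notions that appear in the theorem.

\begin{definition}
A mapping $f\colon\R^n\to\R^n$ is \emph{$\delta$-monotone}, $0<\delta\le1$, if
\[
\inn{f(x)-f(y),x-y}\ge\delta\abs{f(x)-f(y)}\abs{x-y},\qquad x,y\in\R^n.
\]
Given a homeomorphism $\eta$ of $[0,\infty)$, we call $f$ \emph{$\eta$-quasisymmetric} if it is
injective and
\[
\frac{\abs{f(x)-f(y)}}{\abs{f(x)-f(y')}}\le\eta\left(\frac{\abs{x-y}}{\abs{x-y'}}\right)
\quad\text{whenever } y,y'\ne x.
\]
\end{definition}

The proof in~\cite{KMW07} estimates the kernel by trigonometry and derives from this a local criterion
for $\delta$-monotonicity, which also applies to some measures that are not doubling. Quasisymmetry then
comes from Kovalev's theorem~\cite{Ko07} that nonconstant $\delta$-monotone mappings of $\R^n$, $n\ge2$,
are quasisymmetric. Kovalev~\cite[Example~4.1]{Ko14} later found a second approach, in which $f_\mu$ is
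rewritten as an integral over the space of hyperplanes and a transversality condition is checked on
dyadic shells. That approach also obtains quasisymmetry from~\cite{Ko07}, and it does not
address~\eqref{deriv}.

We do without~\cite{Ko07}. The point is that $\abs{f_\mu(x)-f_\mu(y)}$ is comparable to a quantity that
depends only on $x$ and $\abs{x-y}$, and whose behavior under scaling is easy to see. The estimate of
the kernel comes from a one-line identity. The doubling condition is applied to a single ball, which
supplies both the lower bound for the increments and the decay of $\eta$ at $0$. Nothing beyond the
theorems of Tonelli and of monotone and dominated convergence is required.

Several ingredients are borrowed. Placing a ball off the line through $x$ and $y$ and then integrating
over the radius is the device of~\cite[Section~2]{KMW07}, where integral bounds akin
to~\eqref{incr} also occur; in~\cite{Ko14} the ball is placed inside a shell, as it is here.
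Identity~\eqref{ident} is an algebraic version of the trigonometric formulas in~\cite{KMW07}, and its
consequence $\abs{u-v}\le 2r/(a+b)$ is the inequality of Dunkl and Williams~\cite{DW64}. The reverse
doubling inequality~\eqref{reverse} is standard, see~\cite[Ch.~13]{He01}, and formula~\eqref{Df} is
familiar from the study of geometric medians, see for instance~\cite{CCG17}. All of these facts are
proved in section~\ref{proofs}, together with Theorem~\ref{main}.

\section{Increments and regularized potentials}\label{proofs}

We work with open balls; if the doubling inequality holds for closed balls, then by exhaustion it holds
for open ones with the same constant. Let $\mu$ be as in Theorem~\ref{main}, and write $f=f_\mu$. For
$x\in\R^n$ and $r>0$ put
\[
M(x,r)=\int_{\R^n}\frac{r}{\abs{x-z}+r}\,d\mu(z).
\]
This number is positive, and it is finite by~\eqref{decay}. As $r$ increases, $M(x,r)$ increases and
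$M(x,r)/r$ decreases. By monotone convergence,
\begin{equation}\label{limit}
\lim_{r\to0}M(x,r)/r=\Ri_{n-1}\mu(x).
\end{equation}
Theorem~\ref{main} will be deduced from the following statement.

\begin{theorem}\label{incrthm}
If $x,y\in\R^n$ and $r=\abs{x-y}>0$, then
\begin{equation}\label{incr}
\frac{M(x,r)}{8C^2}\le\frac{\inn{f(x)-f(y),x-y}}{r}\le\abs{f(x)-f(y)}\le2M(x,r).
\end{equation}
Moreover, for all $x\in\R^n$ and $r>0$,
\begin{equation}\label{scale}
M(x,r)\le(1-C^{-2})M(x,5r).
\end{equation}
\end{theorem}

We need one lemma about the kernel and one about the measure. In both of them $x\ne y$ are fixed,
$r=\abs{x-y}$, and $\theta(z)$ is the angle between $y-x$ and $z-x$, with $\theta(x)=0$. We write
$g_z(x)=(x-z)/\abs{x-z}$.

\begin{lemma}\label{kernel}
For $z\notin\{x,y\}$,
\[
\abs{g_z(x)-g_z(y)}\le\frac{4r}{\abs{x-z}+r}
\quad\text{and}\quad
\inn{g_z(x)-g_z(y),x-y}\ge\frac{r^2\sin^2\theta(z)}{2(\abs{x-z}+r)}.
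\]
\end{lemma}

\begin{proof}
Let $a=\abs{x-z}$, $b=\abs{y-z}$, $u=g_z(x)$, and $v=g_z(y)$. Then $x-y=au-bv$, and therefore
\begin{equation}\label{ident}
\inn{u-v,x-y}=(a+b)(1-\inn{u,v})=\tfrac12(a+b)\abs{u-v}^2.
\end{equation}
The left side is at most $r\abs{u-v}$, so $\abs{u-v}\le2r/(a+b)$. Since $a+r\le2(a+b)$, the first
inequality follows.

The distance from the vector $x-y=(a-b)u+b(u-v)$ to the line $\R u$ equals $r\sin\theta(z)$. Hence
$r\sin\theta(z)\le b\abs{u-v}$, and the right side of~\eqref{ident} is at least
$r^2\sin^2\theta(z)/(2b)$. Since $b\le a+r$, the second inequality follows.
\end{proof}

\begin{lemma}\label{ball}
For every $t>0$,
\begin{gather}
\int_{B(x,5t)}\sin^2\theta\,d\mu\ge\frac{\mu(B(x,5t))}{2C^2},\label{angle}\\
\mu(B(x,t))\le(1-C^{-2})\,\mu(B(x,5t)).\label{reverse}
\end{gather}
\end{lemma}

\begin{proof}
Take a unit vector $e$ orthogonal to $x-y$, and let $D=B(x+3te,2t)$. Since
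$B(x,5t)\subset B(x+3te,8t)$, we have $\mu(D)\ge C^{-2}\mu(B(x,5t))$. The ball $D$ lies in
$B(x,5t)\setminus B(x,t)$, which gives~\eqref{reverse}. For $z\in D$ the angle between $z-x$ and $e$ is
less than $\arcsin(2/3)<\pi/4$. Thus $\sin^2\theta\ge1/2$ on $D$, which gives~\eqref{angle}.
\end{proof}

Since $\mu\ne0$, inequality~\eqref{reverse} forces $C>1$. Iterating it shows that $\mu$ has no atoms, so
individual values of $z$ can be ignored in our integrals.

\begin{proof}[Proof of Theorem~\ref{incrthm}]
The integrand in~\eqref{deff} is $g_z(x)-g_z(0)$, which is $\mu$-integrable by Lemma~\ref{kernel}. So
$f$ is well defined, and
\[
f(x)-f(y)=\frac12\int_{\R^n}\bigl(g_z(x)-g_z(y)\bigr)\,d\mu(z).
\]
The first estimate of Lemma~\ref{kernel} now gives the last inequality in~\eqref{incr}. The middle one
is the Cauchy--Schwarz inequality.

Next, $r/(\rho+r)=\int_{\rho/r}^\infty(1+s)^{-2}\,ds$ for $\rho\ge0$. By Tonelli's theorem, every Borel
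function $\varphi\ge0$ satisfies
\begin{equation}\label{layer}
\int_{\R^n}\frac{r\,\varphi(z)}{\abs{x-z}+r}\,d\mu(z)
=\int_0^\infty\left(\int_{B(x,sr)}\varphi\,d\mu\right)\frac{ds}{(1+s)^2}.
\end{equation}
For $\varphi=1$ the left side is $M(x,r)$, so~\eqref{reverse} implies~\eqref{scale}. For
$\varphi=\sin^2\theta$, the second estimate of Lemma~\ref{kernel}, followed by~\eqref{layer}
and~\eqref{angle}, yields
\[
\frac{\inn{f(x)-f(y),x-y}}{r}\ge\frac14\int_{\R^n}\frac{r\sin^2\theta(z)}{\abs{x-z}+r}\,d\mu(z)
\ge\frac{M(x,r)}{8C^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It is immediate from~\eqref{incr} that $f$ is injective and $\delta$-monotone with $\delta=1/(16C^2)$.

\emph{Quasisymmetry.} Let $\abs{x-y'}=r>0$ and $\abs{x-y}=tr>0$. By~\eqref{incr},
\[
\frac{\abs{f(x)-f(y)}}{\abs{f(x)-f(y')}}\le16C^2\,\frac{M(x,tr)}{M(x,r)}.
\]
If $t\ge1$, then $M(x,tr)\le tM(x,r)$. If $t<1$, take the integer $k\ge0$ with $5^{-k-1}<t\le5^{-k}$
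and apply~\eqref{scale} $k$ times:
\[
M(x,tr)\le M(x,5^{-k}r)\le5^{-k\alpha}M(x,r)\le(5t)^\alpha M(x,r).
\]
Thus $f$ is $\eta$-quasisymmetric.

\emph{The derivative.} Since $n\ge2$, the integral of $\abs{x-z}^{-1}$ over $x\in B(0,R)$ is at most
$c(n,R)/(\abs{z}+1)$. The integral of $\Ri_{n-1}\mu$ over $B(0,R)$ is therefore at most
$c(n,R)M(0,1)$, and so $\Ri_{n-1}\mu<\infty$ almost everywhere.

Suppose that $\Ri_{n-1}\mu(x)<\infty$. For $z\ne x$, the derivative $Dg_z(x)$ is $\abs{x-z}^{-1}$ times
the orthogonal projection onto $(x-z)^\perp$. The quotient
\[
\frac{\abs{g_z(y)-g_z(x)-Dg_z(x)(y-x)}}{\abs{y-x}}
\]
tends to $0$ as $y\to x$, and it is at most $5/\abs{x-z}$ by Lemma~\ref{kernel}. By dominated
convergence, $f$ is differentiable at $x$ and
\begin{equation}\label{Df}
Df(x)=\frac12\int_{\R^n}Dg_z(x)\,d\mu(z).
\end{equation}
This gives the upper bound in~\eqref{deriv}. Finally, at every point $x$, \eqref{incr}
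and~\eqref{limit} imply
\[
\liminf_{y\to x}\frac{\abs{f(x)-f(y)}}{\abs{x-y}}\ge\frac{\Ri_{n-1}\mu(x)}{8C^2}.
\]
This gives the lower bound in~\eqref{deriv}, and it shows that $f$ is not differentiable at $x$ if
$\Ri_{n-1}\mu(x)=\infty$.
\end{proof}

\begin{remark}
The last display bounds $\abs{Df(x)e}$ from below for every unit vector $e$. Since the
matrix~\eqref{Df} is symmetric and nonnegative, all its eigenvalues lie between the two bounds
in~\eqref{deriv}. In particular, $\det Df$ is comparable to $(\Ri_{n-1}\mu)^n$ almost everywhere.
\end{remark}

\begin{remark}
For $n=1$ there is no counterpart of~\eqref{deriv}, since the potential would have order $0$. The other
two conclusions are classical, and they follow in the same way with $\mu(B(x,r))$ in place of $M(x,r)$.
Indeed, $f$ is increasing, hence $1$-monotone, and
$C^{-2}\mu(B(x,r))\le\abs{f(x)-f(y)}\le\mu(B(x,r))$ for $r=\abs{x-y}$. The proof of~\eqref{reverse}
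works with $e=1$, and $\mu(B(x,tr))\le(2t)^{\log_2C}\mu(B(x,r))$ for $t\ge1$. So $f$ is
$\eta$-quasisymmetric with $\eta(t)=C^2\max\{(2t)^{\log_2C},(5t)^\alpha\}$.
\end{remark}

\end{document}
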